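\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\title[From Bohr's theorem to Helson's theorem]{From Bohr's theorem to Helson's theorem for general Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}
\def\NN{\mathbb N}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Pol}{Pol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Bayart proved Bohr's theorem and Helson's theorem for Dirichlet series $\sum a_ne^{-\lambda_ns}$ under a gap condition (NC) on the frequency $\lambda$, and asked whether the first theorem implies the second. We show that (NC) can be replaced by any sufficient condition for Bohr's theorem which is insensitive to small relative changes of the gaps. Every such condition yields Helson's theorem, together with its maximal inequality, uniformly in $p\in[1,+\infty]$. Helson's theorem itself holds as soon as $\lambda$ contains no Cantor sets of exponential depth, a hypothesis which limits neither the growth of $\lambda$ nor the size of its gaps. The main tool is a quantitative $\Lambda(p)$ estimate for sets without deep Cantor subsets. We also answer Bayart's question for frequencies which are additive semigroups.
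\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bohr's theorem and Helson's theorem}
Let $\lambda=(\lambda_n)$ be a \emph{frequency}, that is, a strictly increasing and unbounded sequence in $[0,+\infty)$. One says that $\lambda$ satisfies \emph{Bohr's theorem} if every series $\sum_na_ne^{-\lambda_ns}$ which converges somewhere, and whose sum extends to a bounded holomorphic function on $[\mathrm{Re}\,s>0]$, converges uniformly on $[\mathrm{Re}\,s>\veps]$ for each $\veps>0$. Bohr \cite{Bohr} and Landau \cite{Landau} obtained this property from lower bounds on the gaps $\lambda_{n+1}-\lambda_n$. Bayart \cite{Bay} relaxed their assumptions to
\begin{equation}\tag{NC}
\forall\delta>0,\ \exists C>0,\ \forall n,\ \exists m>n,\quad \log\Big(\frac{\lambda_m+\lambda_n}{\lambda_m-\lambda_n}\Big)+(m-n)\leq Ce^{\delta\lambda_n}.
\end{equation}

The same conditions appear in the almost sure theory, for which we use the framework of Defant and Schoolmann \cite{DS19}. A \emph{$\lambda$-Dirichlet group} consists of a compact abelian group $G$ and a continuous homomorphism $\beta:\RR\to G$ with dense range, such that each $e^{-i\lambda_n\cdot}$ equals $h_{\lambda_n}\circ\beta$ for some character $h_{\lambda_n}$. The functions of $L_p(G)$ whose spectrum lies in $\{h_{\lambda_n}\}$ form the Hardy space $H_p^\lambda(G)$. We say that $\lambda$ satisfies \emph{Helson's theorem} if $\sum_n\hat f(h_{\lambda_n})e^{-u\lambda_n}h_{\lambda_n}$ converges almost everywhere for all such $(G,\beta)$, all $f\in H_1^\lambda(G)$ and all $u>0$. After the work of Helson \cite{Hel} on $H_2$, of Bayart \cite{Bay02} on ordinary Dirichlet series, and of Defant and Schoolmann \cite{DSHelson}, the following result was proved in \cite[Theorem 4.1]{Bay}.

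\begin{theoremA}[Bayart]
Assume (NC) and let $u>0$. There is $C=C(u,\lambda)$ such that
\begin{equation}\label{eq:max}
\Big\|\sup_{\sigma\geq u}\sup_N\Big|\sum_{n=1}^N\hat f(h_{\lambda_n})e^{-\sigma\lambda_n}h_{\lambda_n}\Big|\Big\|_p\leq C\|f\|_p
\end{equation}
whenever $1\leq p\leq+\infty$ and $f\in H_p^\lambda(G)$. Moreover, $\lambda$ satisfies Helson's theorem.
\end{theoremA}

For a fixed $p\in(1,+\infty)$, inequality \eqref{eq:max} holds for every frequency \cite{DSHelson}. Both endpoints need a hypothesis. By Abel summation, the case $p=+\infty$ amounts to the following bound on the partial sums:
\begin{equation}\label{eq:bohr}
\forall\delta>0,\ \exists C>0,\ \forall N,\ \forall f\in H_\infty^\lambda(G),\quad\|S_Nf\|_\infty\leq Ce^{\delta\lambda_N}\|f\|_\infty.
\end{equation}
This bound is known to be equivalent to Bohr's theorem (see \cite{DSHelson} and \cite[Question 4.8]{Bay}). At $p=1$, Helson's theorem can fail \cite[Theorem 4.9]{Bay}, and Bayart asked whether it holds for every frequency satisfying Bohr's theorem \cite[Question 4.8]{Bay}.

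\subsection{The weakest gap condition}
Call two frequencies $\lambda$ and $\mu$ \emph{equivalent} if
$$\mu_n-\lambda_n\to0\qquad\text{and}\qquad\frac{\mu_{n+1}-\mu_n}{\lambda_{n+1}-\lambda_n}\to1.$$
By a \emph{gap condition} we mean any property of frequencies which is preserved by this equivalence. The conditions of Bohr, Landau and Bayart are of this kind, whereas linear independence over $\mathbb Q$ is not.

Our main result, Theorem \ref{thm:main}, is that \emph{a gap condition implies the full conclusion of Theorem A if and only if it implies Bohr's theorem}. So (NC) can be replaced by the requirement that all frequencies equivalent to $\lambda$ satisfy Bohr's theorem, and no weaker gap condition will do.

The proof goes through a new condition (CC), which says that $\{\lambda_1,\dots,\lambda_N\}$ contains only Cantor sets of depth $e^{o(\lambda_N)}$ (Definition \ref{def:CC}). It follows from (NC), but it allows arbitrarily many terms in each unit interval. We show that (CC) alone implies Helson's theorem (Theorem \ref{thm:CC}), and that every gap condition for Bohr's theorem implies (CC).

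By a different and much shorter argument, Bohr's theorem for the sumset $\lambda+\lambda$ implies Helson's theorem for $\lambda$ (Theorem \ref{thm:semigroup}). This answers Bayart's question for additive semigroups. We do not settle it for an arbitrary individual frequency; see Question \ref{q:final}.

\subsection{Sets without deep Cantor subsets}
The proof of Theorem A dominates all the partial sums by a single kernel on $\RR$. We compare $L_p$-norms instead, as was done for ordinary Dirichlet series in \cite{Bay02} and for a single partial sum in \cite[Proposition 6.1]{Bay}. Theorem \ref{thm:Lambda} bounds the $\Lambda(p)$ constant of a finite subset of $\RR$ by $\exp(Cd^6\log^2p)$, where $d$ is the largest depth of its Cantor subsets. The cardinality of the set and its arithmetic play no role.

Bounds of this kind are classical for sums of lacunary sets \cite{Bonami} and for lacunary sets of finite order \cite{SS}. Sets of bounded depth also include the endpoints of arbitrarily rearranged lacunary intervals, whose Littlewood--Paley theory was studied by Hare and Klemes \cite{HK}. Our method is to attach a weight to each node of a tree of subsets. The weight is built from the generating function of the Cantor sets below the node, and it absorbs the interference between the two halves of the node.

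\subsection{Notations}
The letters $C,c$ denote positive constants, which are absolute unless they come from a hypothesis on $\lambda$. We put $\rho=3/2$. Integrals without a domain are taken against the Haar probability measure of $G$, and we identify the character $h_\xi$ with the real number $\xi$. For a finite set $A\subset\lambda$, $\Pol(A)$ is the span of $\{h_\xi:\xi\in A\}$. We write $S^*f=\sup_N|S_Nf|$.

For a function $g$ on $G$ and $\psi\in L_1(\RR)$, set
$$\psi\star g(\omega)=\int_\RR g(\omega\beta(t))\psi(t)\,dt,\qquad g'(\omega)=\frac d{dt}\,g(\omega\beta(t))\Big|_{t=0}.$$
Then $\psi\star h_\xi=\hat\psi(\xi)h_\xi$. Since Haar measure is invariant, convolution by an even kernel is a symmetric operator, and $\int g'=0$ when $g$ and $g'$ are continuous. The Poisson kernel $P_\sigma(t)=\frac1\pi\frac{\sigma}{\sigma^2+t^2}$ satisfies $P_\sigma*P_\tau=P_{\sigma+\tau}$ and
\begin{equation}\label{eq:poisson}
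P_\sigma\leq\max\Big(\frac\sigma\tau,\frac\tau\sigma\Big)P_\tau,\qquad|P_\sigma'|\leq\frac{P_\sigma}\sigma,\qquad P_\sigma(t+s)\leq\Big(1+\frac{|s|}\sigma\Big)^2P_\sigma(t).
\end{equation}

\section{Preliminaries}

\subsection{The depth of a frequency}
We say that a pair $(\veps,\veps')$ of elements of $\{0,1\}^d$ \emph{splits at $k$} if $\veps_j=\veps'_j$ for $j<k$, $\veps_k=0$ and $\veps_k'=1$.

\begin{definition}\label{def:CC}
A family of real numbers $(x_\veps)_{\veps\in\{0,1\}^d}$ is a \emph{Cantor set of depth $d$} if there are $\ell_1,\dots,\ell_d>0$, with $\ell_{k+1}\leq\ell_k/4$, such that
$$\ell_k\leq x_{\veps'}-x_\veps\leq2\ell_k\quad\text{whenever $(\veps,\veps')$ splits at }k.$$
For a finite set $A\subset\RR$, let $d(A)$ be the largest depth of a Cantor set contained in $A$. A frequency $\lambda$ satisfies (CC) if
\begin{equation}\tag{CC}
\forall\delta>0,\ \exists C>0,\ \forall N,\quad d(\{\lambda_1,\dots,\lambda_N\})\leq Ce^{\delta\lambda_N}.
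\end{equation}
\end{definition}

\begin{proposition}
Condition (NC) implies (CC).
\end{proposition}
\begin{proof}
Fix $\delta$ and $N$. Start from $n=1$ and move repeatedly from $n$ to the index $m$ given by (NC), until $N$ is passed. Each move increases the index by at most $Ce^{\delta\lambda_N}$, and the frequency by at least $\lambda_2\exp(-Ce^{\delta\lambda_N})$. Hence $\log N\leq C'e^{\delta\lambda_N}$. It remains to note that $d(A)\leq\log_2\card A$.
\end{proof}

The depth is often much smaller than this trivial bound.

\begin{example}
Let $b_N$ be the largest number of gaps $\lambda_{n+1}-\lambda_n$, $n<N$, which fall in a single range $(2^j,2^{j+1}]$. Then $d(\{\lambda_1,\dots,\lambda_N\})\leq4+\log_2b_N$ for $N\geq2$.

In particular, let $(N_j)$ be any sequence of positive integers. In each interval $[j,j+1/2]$, place $N_j+1$ points, starting from $j$, whose gaps are $2^{-2},\dots,2^{-N_j-1}$ in any order. The resulting frequency satisfies (CC).
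\end{example}
\begin{proof}
The pairs of a Cantor set which split at the last index $d$ bound $2^{d-1}$ disjoint intervals, with lengths in $[\ell_d,2\ell_d]$. These intervals are made of gaps of length at most $2\ell_d$, and all such gaps have total length at most $8b_N\ell_d$. Thus $2^{d-1}\leq8b_N$. In the particular case, $b_N\leq\lambda_N+1$.
\end{proof}

\subsection{Labelled trees}
A \emph{labelled tree} is a finite rooted tree in which every internal node $v$ has two children $v0$, $v1$ and a label $k(v)\in\mathbb Z$, the labels being strictly decreasing along each branch. We define a family $\mathcal F(v)$ of sets of labels by $\mathcal F(v)=\{\varnothing\}$ if $v$ is a leaf, and otherwise by
$$\mathcal F(v)=\mathcal F(v0)\cup\mathcal F(v1)\cup\big\{M\cup\{k(v)\}:\ M\in\mathcal F(v0)\cap\mathcal F(v1)\big\}.$$
This recursion comes from the inductive proof of the Sauer--Shelah lemma; see \cite{ARS}, and \cite{PST} for its use on trees. The \emph{rank} of the tree is the largest cardinality of a member of $\mathcal F(\mathrm{root})$. Given nonnegative numbers $c=(c_k)$, we put
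$$Z_v(c)=\sum_{M\in\mathcal F(v)}\prod_{k\in M}c_k\geq1.$$

\begin{lemma}\label{lem:tree}
Let $v$ be a node of a labelled tree.
\begin{enumerate}[(a)]
\item $\mathcal F(v)$ is closed under taking subsets, and its cardinality is the number of leaves below $v$.
\item If $\{k_1>\dots>k_n\}\in\mathcal F(v)$, there are nodes $v_\veps$ in the subtree of $v$, indexed by the binary words of length at most $n$, with the following properties. If $\veps$ has length $n$, then $v_\veps$ is a leaf. If $\veps$ has length $i<n$, then $v_\veps$ has label $k_{i+1}$, and $v_{\veps0}$, $v_{\veps1}$ lie in the subtrees of its first and second child respectively.
\item If $v$ is internal, then $Z_v\geq\max(Z_{v0},Z_{v1})+\min(1,c_{k(v)})\min(Z_{v0},Z_{v1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow by induction from the leaves, because $k(v)$ belongs to no member of $\mathcal F(v0)\cup\mathcal F(v1)$. For (c), let $Z_\cup$ and $Z_\cap$ be the sums over $\mathcal F(v0)\cup\mathcal F(v1)$ and $\mathcal F(v0)\cap\mathcal F(v1)$, and let $a=\min(1,c_{k(v)})$. Then
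$$Z_v\geq Z_\cup+aZ_\cap=(1-a)Z_\cup+a(Z_{v0}+Z_{v1}),$$
and $Z_\cup\geq\max(Z_{v0},Z_{v1})$.
\end{proof}

The next lemma provides the gain which will compensate for the interference between two children.

\begin{lemma}\label{lem:potential}
Given nonnegative numbers $(\Gamma_k)$, define
\begin{equation}\label{eq:V}
V_v=\sum_{i\geq0}2^{-i}\log Z_v\big((4^i\Gamma_k^2)_k\big).
\end{equation}
Let $T\geq1$ and let $n$ be an integer with $(9/8)^{n-1}\geq64T^2$. For every internal node $v$, we have $V_v\geq\max(V_{v0},V_{v1})$ and
$$\big(e^{n(V_v-V_{v0})}-1\big)\big(e^{n(V_v-V_{v1})}-1\big)\geq\min(\Gamma_{k(v)},T)^2.$$
\end{lemma}
\begin{proof}
Put $x_0=V_v-V_{v0}$, $x_1=V_v-V_{v1}$ and $\gamma=\min(1,\Gamma_{k(v)})$. By Lemma \ref{lem:tree}(c), $x_0$ and $x_1$ are sums of nonnegative terms. We may assume $x_0\leq x_1$ and $\gamma>0$. We first show that
\begin{equation}\label{eq:64}
(e^{x_0}-1)(e^{x_1}-1)\geq\gamma^2/64.
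\end{equation}
Let $I$ be the largest integer with $2^I\gamma\leq1$, and let $r_i$ be the value of $Z_{v1}/Z_{v0}$ at $(4^i\Gamma_k^2)_k$. Keeping only the $i$-th term, we get for $0\leq i\leq I$
$$x_0\geq2^{-i}\log\big(1+4^i\gamma^2\min(1,r_i)\big)\geq2^{i-1}\gamma^2\min(1,r_i),\qquad x_1\geq2^{-i}\log(1/r_i).$$
If $r_i\geq1/2$ for all $i\leq I$, then $x_1\geq x_0\geq2^{I-2}\gamma^2\geq\gamma/8$. Otherwise, let $i$ be the first index with $r_i<1/2$. If $i\geq1$, we use the index $i-1$ for $x_0$ and the index $i$ for $x_1$, and find $x_0x_1\geq\gamma^2/16$. If $i=0$, then $x_0(e^{x_1}-1)\geq\gamma^2(1-r_0)/2\geq\gamma^2/4$. This proves \eqref{eq:64}.

If $\Gamma_{k(v)}\leq1$, the lemma follows because $e^{nx}-1\geq n(e^x-1)$ and $n\geq8$. If $\Gamma_{k(v)}>1$, then \eqref{eq:64} forces $e^{x_1}\geq9/8$, and we use $e^{nx_1}-1\geq(9/8)^{n-1}(e^{x_1}-1)$.
\end{proof}

For $0<\eta\leq1/4$, we call a Cantor set \emph{$\eta$-precise} if Definition \ref{def:CC} holds with $\ell_{k+1}\leq\eta\ell_k$ and with $(1+\eta)\ell_k$ in place of $2\ell_k$.

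\begin{lemma}\label{lem:extract}
Let $L\geq2$, $0<\eta\leq1/4$ and $n\geq1$. Suppose that $\ell_1,\dots,\ell_n>0$ satisfy $\ell_{i+1}\leq\ell_i/\rho$, and that $(x_\veps)_{\veps\in\{0,1\}^n}$ satisfies $\ell_i/L\leq x_{\veps'}-x_\veps\leq\ell_i$ whenever $(\veps,\veps')$ splits at $i$. Then $\{x_\veps\}$ contains an $\eta$-precise Cantor set whose depth $d$ satisfies $n\leq Cd\log^2(L/\eta)$.
\end{lemma}
\begin{proof}
Choose an integer $q\leq C\log(L/\eta)$ with $\rho^{-q}\leq\eta/(10L)$. If $n<q$, any two points will do. Otherwise, set to $0$ all the coordinates whose index is not a multiple of $q$. After renumbering, we have a family indexed by $\{0,1\}^m$, $m=\lfloor n/q\rfloor$, with $\ell_{i+1}\leq\eta\ell_i/(10L)$.

Regard its points as the leaves of the full binary tree. For a node $v$ at depth $i-1$, let $g(v)\in[\ell_i/L,\ell_i]$ be the distance between its two halves. All differences across these halves lie in $[g(v),(1+\eta/5)g(v)]$, and $g(v')\leq\eta g(v)/10$ for every internal node $v'$ strictly below $v$. Give $v$ the label $\lfloor\log g(v)/\log(1+\eta/2)\rfloor$. We obtain a labelled tree with at most $mb$ labels, for some integer $b\leq C\eta^{-1}\log L$. Let $d$ be its rank. By Lemma \ref{lem:tree}(a),
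$$2^m\leq\sum_{j\leq d}\binom{mb}j\leq(2b)^d\Big(1+\frac1{2b}\Big)^{mb}\leq(2b)^de^{m/2},$$
so that $m\leq Cd\log(2b)$. Finally, Lemma \ref{lem:tree}(b) turns a member $\{k_1>\dots>k_d\}$ of $\mathcal F(\mathrm{root})$ into an $\eta$-precise Cantor set with lengths $(1+\eta/2)^{k_j}$.
\end{proof}

\begin{lemma}\label{lem:treeA}
Let $A\subset\RR$ be finite with $d=d(A)\geq1$, and let $L=8^{d+3}$. There is a labelled tree of rank at most $Cd^3$ whose nodes are subsets of $A$, whose root is $A$ and whose leaves are the singletons, such that every internal node $v$ is the disjoint union of $v0$ and $v1$ and
\begin{equation}\label{eq:band}
\rho^{k(v)}/L\leq y-x\leq\rho^{k(v)}\qquad(x\in v0,\ y\in v1).
\end{equation}
\end{lemma}
\begin{proof}
Let $v\subset A$ have at least two points. Choose affine coordinates in which the middle third of its convex hull is $[0,1]$. Consider the open intervals of length $8^{-d-2}$ with left endpoints $\frac32\sum_{k\leq d+1}\veps_k8^{-k}$, where $\veps\in\{0,1\}^{d+1}$. Since $\frac3{14}+\frac18<\frac12$, any choice of one point in each of them is a Cantor set of depth $d+1$, with $\ell_k=8^{-k}$. Hence one of these intervals misses $v$. Let $v0$ and $v1$ be the parts of $v$ to its left and to its right, and iterate, starting from $A$.

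Define $k(v)$ by $\rho^{k(v)-1}<\diam v\leq\rho^{k(v)}$. The children of $v$ have diameter at most $\frac23\diam v$, so the labels decrease strictly. The distance between them is at least $\frac138^{-d-2}\diam v$, which gives \eqref{eq:band}. By Lemma \ref{lem:tree}(b) and Lemma \ref{lem:extract} with $\eta=1/4$, the rank is at most $Cd\log^2(4L)\leq Cd^3$.
\end{proof}

\subsection{Poisson integrals of a weight}
The entropy of a weight controls its total oscillation over all scales. This is an application of Green's formula, and we need it in the following form.

\begin{lemma}\label{lem:green}
Let $\Omega\geq0$ be continuous on $G$ with $\int\Omega\geq1$, and let $U_\sigma=P_\sigma\star\Omega$. There are continuous functions $g_\sigma$, $\sigma>0$, with $0\leq g_\sigma\leq C$, such that:
\begin{enumerate}[(a)]
\item $\sigma|U_\sigma'|\leq g_\sigma U_\sigma$ and, whenever $\varphi$ and $\varphi'$ are continuous,
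$$\Big|\int\varphi\,(\Omega-U_\sigma)\Big|\leq\int\big(|\varphi|+\sigma|\varphi'|\big)g_\sigma U_\sigma;$$
\item $\sum_k\int g_{\sigma_k}^2U_{\sigma_k}\leq C\int\Omega\log\Omega$ for every geometric sequence $(\sigma_k)$ of ratio $1/\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $(\sigma,t)\mapsto U_\sigma(\omega\beta(t))$ is harmonic, and it is positive because $\beta$ has dense range. Write $\nabla U_\sigma=(\partial_\sigma U_\sigma,U_\sigma')$ and define $g_\sigma$ by
$$g_\sigma U_\sigma=\sigma|\nabla U_\sigma|+\frac1\sigma\int_0^\sigma\tau|U_\tau'|\,d\tau.$$
The first term is at most $U_\sigma$ by Harnack's inequality. The second is at most $CU_\sigma$, because $\int_0^\sigma\tau|P_\tau'(t)|\,d\tau\leq C\min(1,\sigma^3/|t|^3)\leq C\sigma P_\sigma(t)$.

For $0<a<\sigma$, Taylor's formula and harmonicity give
$$U_a-U_\sigma=-(\sigma-a)\partial_\sigma U_\sigma-\int_a^\sigma(\tau-a)U_\tau''\,d\tau.$$
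We obtain (a) by multiplying by $\varphi$, integrating by parts on $G$ and letting $a\to0$.

For (b), put $\Psi(\tau)=\int U_\tau\log U_\tau$ and $J(\tau)=\int|\nabla U_\tau|^2/U_\tau$. The Laplacian of $U\log U$ is $|\nabla U|^2/U$, so $d^2\Psi/d\tau^2=J$. The function $\Psi$ is bounded, and it is nonnegative by Jensen's inequality. Therefore
$$\int_0^{+\infty}\tau J(\tau)\,d\tau=\Psi(0^+)-\Psi(+\infty)\leq\int\Omega\log\Omega.$$
By the Cauchy--Schwarz inequality, $|\nabla U_{\tau+a}|^2/U_{\tau+a}\leq P_a\star(|\nabla U_\tau|^2/U_\tau)$, so $J$ is nonincreasing. Using the same inequality and the bound $U_\tau\leq(\sigma/\tau)U_\sigma$ for $\tau\leq\sigma$, we also have
$$\frac1{U_\sigma}\Big(\frac1\sigma\int_0^\sigma\tau|U'_\tau|\,d\tau\Big)^2\leq\frac{2}{\sigma^{3/2}U_\sigma}\int_0^\sigma\tau^{5/2}|U_\tau'|^2d\tau\leq2\int_0^\sigma\sqrt{\frac\tau\sigma}\,\frac{|U_\tau'|^2}{U_\tau}\,\tau\,d\tau.$$
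These two facts yield $\int g_\sigma^2U_\sigma\leq C\int_0^\sigma\sqrt{\tau/\sigma}\,\tau J(\tau)\,d\tau$. Summing over $\sigma=\sigma_k$ proves (b).
\end{proof}

\section{Depth and $\Lambda(p)$ constants}

The aim of this section is the following estimate.

\begin{theorem}\label{thm:Lambda}
Let $A\subset\lambda$ be finite with $d=d(A)\geq1$. For all $f\in\Pol(A)$ and all $p\in[2,+\infty)$,
$$\|f\|_p\leq\exp(Cd^6\log^2p)\,\|f\|_2\qquad\text{and}\qquad\|f\|_2\leq\exp(Cd^6)\,\|f\|_1.$$
\end{theorem}

We have not tried to optimize the exponent $6$. It cannot be replaced by a number below $1$, as the product $\prod_{k\leq d}(1+z_k)$ of independent characters shows.

We fix the tree of Lemma \ref{lem:treeA}. We denote its rank by $\Delta$ and its set of labels by $\mathcal K$, and we put $\sigma_k=L\rho^{-k}$. For $f\in\Pol(A)$, let $f_v$ be the part of $f$ with spectrum in the node $v$.

\subsection{A weighted inequality}

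\begin{proposition}\label{prop:weight}
There is an absolute constant $C_0$ with the following property. Let $B\geq1$ and $T=C_0BL^2$. Let $\Omega\geq0$ be continuous, with $\int\Omega\geq1$ and $P_{\sigma_k}\star\Omega\leq B\Omega$ for all $k\in\mathcal K$. Then there is a continuous function $Y\geq0$ such that $\int Y\Omega\leq CT^6\int\Omega\log\Omega$ and
$$\int|f|^2(2+Y)^{-C\Delta\log T}\,\Omega\leq\|f\|_2^2\int\Omega\qquad(f\in\Pol(A)).$$
\end{proposition}

\begin{proof}
\emph{Step 1: the weights.} Let $U_\sigma$ and $g_\sigma$ be given by Lemma \ref{lem:green}. For $k\in\mathcal K$, define $\Gamma_k\geq0$ by
$$\Gamma_k^2=T^4\sum_{j\in\mathcal K,\ j\leq k}\rho^{(j-k)/2}\,P_{T^2\sigma_j}\star g_{\sigma_j}^2,\qquad\text{and put}\qquad Y=\sum_{k\in\mathcal K}\Gamma_k^2.$$
Since $U_{T^2\sigma}\leq T^2U_\sigma$, the bound on $\int Y\Omega$ follows from Lemma \ref{lem:green}(b).

Define the functions $V_v$ on $G$ by \eqref{eq:V}. Let $n\leq C\log T$ be the least integer with $(9/8)^{n-1}\geq64T^2$, and put $E_v=e^{-nV_v}$. We shall prove that, for every internal node $v$,
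\begin{equation}\label{eq:node}
\int|f_v|^2E_v\Omega\leq\int|f_{v0}|^2E_{v0}\Omega+\int|f_{v1}|^2E_{v1}\Omega.
\end{equation}
At a leaf, $E_v=1$ and $|f_v|$ is constant. So \eqref{eq:node} implies $\int|f|^2E_A\Omega\leq\|f\|_2^2\int\Omega$. Moreover, $Z_A(c)\leq(1+\sum_kc_k)^\Delta$, whence $V_A\leq C\Delta\log(2+Y)$. Thus \eqref{eq:node} implies the proposition.

From now on $v$ is fixed, and we write $k=k(v)$, $\sigma=\sigma_k$, $U=U_\sigma$, $g=g_\sigma$ and $E=E_v$.

\smallskip
\emph{Step 2: $E$ varies slowly at scale $\sigma$.} Let $j\leq k$ be a label. By \eqref{eq:poisson} and the inequality $\log(1+x)\leq\sqrt x$,
$$|(\Gamma_j^2)'|\leq\frac{\Gamma_j^2}{T^2\sigma_j},\qquad\Gamma_j^2(\omega\beta(t))\leq\exp\Big(\frac2T\sqrt{|t|/\sigma_j}\Big)\Gamma_j^2(\omega).$$
Each monomial of $Z_v$ involves distinct labels $j\leq k$, and $\sigma_j=\rho^{k-j}\sigma$. Summing a geometric series, we get
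\begin{equation}\label{eq:slow}
E(\omega\beta(t))\leq\exp\Big(\frac{Cn}T\sqrt{|t|/\sigma}\Big)E(\omega).
\end{equation}
Because $\mathcal F(v)$ is closed under taking subsets, the monomials of $Z_v(c)$ which contain $c_j$ add up to at most $\min(1,c_j)Z_v(c)$. Also, $\Gamma_j^2\leq\rho^{(k-j)/2}\Gamma_k^2$. Consequently,
$$\sigma|V_v'|\leq\frac1{T^2}\sum_{i\geq0}2^{-i}\sum_{j\leq k}\rho^{j-k}\min(1,4^i\Gamma_j^2)\leq\frac C{T^2}\sum_{i\geq0}2^{-i}\min(1,4^i\Gamma_k^2).$$
The last sum is at most $C\min(1,\Gamma_k)$. Taking $C_0$ large makes $n/T$ as small as we wish, so that
\begin{equation}\label{eq:deriv}
\sigma|E'|\leq T^{-1}\min(1,\Gamma_k)E.
\end{equation}

\smallskip
\emph{Step 3: the cross term.} Let $w=f_{v1}\overline{f_{v0}}$. We claim that
\begin{equation}\label{eq:cross}
\Big|\int wE\Omega\Big|\leq\int|w|E\Omega\min(\Gamma_k,T).
\end{equation}
By \eqref{eq:band}, the spectrum of $w$ lies in $[1/\sigma,L/\sigma]$. Let $\widetilde w$ be the polynomial with the same spectrum such that $\widetilde w'=w$. Then
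\begin{equation}\label{eq:wstar}
w^*:=|w|+\sigma|w'|+\sigma^{-1}|\widetilde w|\leq CL^2\,Q\star|w|,\qquad Q(t)=\sigma^{-1}e^{-c\sqrt{|t|/\sigma}}.
\end{equation}
To check this, rescale so that $\sigma=1$. Fix an even function $\psi$ such that $\hat\psi=1$ on $[-1/2,1/2]$, $\hat\psi=0$ outside $(-1,1)$, and $|\psi(t)|+|\psi'(t)|\leq Ce^{-2c\sqrt{|t|}}$. It suffices to take $\hat\psi$ in the Gevrey class of order $2$. The identity $w=2L\psi(2L\,\cdot)\star w$ gives the bounds on $w$ and $w'$. Since $\psi\star w=0$, we also have $\widetilde w=-\chi\star w$ with $\chi(t)=\mathrm{sign}(t)\int_{|t|}^{+\infty}\psi$. This proves \eqref{eq:wstar}.

We now write
$$\int wE\Omega=\int wE(\Omega-U)-\int\widetilde w\,(E'U+EU').$$
Let $y=g+T^{-1}\min(1,\Gamma_k)$. Lemma \ref{lem:green}(a), \eqref{eq:deriv} and \eqref{eq:wstar} give
$$\Big|\int wE\Omega\Big|\leq C\int w^*EUy\leq CL^2\int|w|\cdot Q\star(EUy).$$
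We have $U(\omega\beta(t))\leq(1+|t|/\sigma)^2U(\omega)$. If $C_0$ is large, the decay of $Q$ absorbs both this growth and that of \eqref{eq:slow}. Hence $Q\star(EUy)\leq CEU\cdot P_\sigma\star y$.

It remains to estimate $P_\sigma\star y$. By \eqref{eq:poisson},
$$(P_\sigma\star g)^2\leq P_\sigma\star g^2\leq T^2P_{T^2\sigma}\star g^2\leq\Gamma_k^2/T^2,$$
and $P_\sigma\star g\leq C$ as well. Since $P_\sigma*P_\tau\leq2P_\tau$ for $\tau\geq\sigma$, we also have $(P_\sigma\star\Gamma_k)^2\leq2\Gamma_k^2$. Thus $P_\sigma\star y\leq CT^{-1}\min(\Gamma_k,T)$. Finally $U\leq B\Omega$, so
$$\Big|\int wE\Omega\Big|\leq\frac{CBL^2}T\int|w|E\Omega\min(\Gamma_k,T).$$
Here $C$ does not depend on $C_0$, and \eqref{eq:cross} follows if $C_0\geq C$.

\smallskip
\emph{Step 4: conclusion.} By the inequality between arithmetic and geometric means and by Lemma \ref{lem:potential}, we have at every point of $G$
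$$|f_{v0}|^2(E_{v0}-E)+|f_{v1}|^2(E_{v1}-E)\geq2|w|E\min(\Gamma_k,T).$$
We integrate this against $\Omega$. Since $|f_v|^2=|f_{v0}|^2+|f_{v1}|^2+2\,\mathrm{Re}\,w$, inequality \eqref{eq:cross} yields \eqref{eq:node}.
\end{proof}

\subsection{From weights to moments}

\begin{proof}[Proof of Theorem \ref{thm:Lambda}]
Let $\|f\|_2=1$. Suppose that $\alpha>0$ and $x\geq0$ are such that the set $\{|f|^2\geq2\alpha\}$ has measure at least $e^{-x}$. Let $\phi$ be the multiple of $\min(1,(|f|^2/\alpha-1)_+)$ with integral $1$. It is continuous, it is bounded by $e^x$, and it vanishes where $|f|^2\leq\alpha$. Put $q=x+2$ and $s=q/(q-1)$, so that $\|\phi\|_s\leq e$.

By Wiener's maximal ergodic theorem \cite{Wiener}, the operator $\mathcal M\phi=\max_{k\in\mathcal K}P_{\sigma_k}\star|\phi|$ has norm at most $C_1q$ on $L_s(G)$, with an absolute constant $C_1\geq1$. Following Rubio de Francia \cite{RdF}, we set
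$$B=2C_1q,\qquad\Omega=\sum_{i\geq0}B^{-i}\mathcal M^i\phi.$$
The series converges uniformly. We have $\Omega\geq\phi$, $\mathcal M\Omega\leq B\Omega$ and $\|\Omega\|_s\leq2e$. In particular,
$$\int\Omega\log\Omega\leq\frac1{s-1}\int\Omega^s\leq Cq.$$
Apply Proposition \ref{prop:weight}, and let $\kappa=C\Delta\log T$ be the exponent which appears there. Then $\int Y\phi\leq CT^6q$, and Jensen's inequality gives
$$\alpha\,(2+CT^6q)^{-\kappa}\leq\int|f|^2(2+Y)^{-\kappa}\phi\leq\int\Omega\leq2e.$$
Since $\Delta\leq Cd^3$ and $\log T\leq C(d+\log q)$, we find $\log\alpha\leq Cd^5\log^2(x+2)$.

Thus the decreasing rearrangement of $|f|$ is at most $\exp(Cd^5\log^2(x+2))$ at the point $e^{-x}$. It follows that
$$\|f\|_p^p\leq\int_0^{+\infty}\exp\big(Cpd^5\log^2(x+2)-x\big)\,dx\leq\exp\big(Cpd^5\log^2(pd)\big),$$
which implies the first inequality. The second one follows from the case $p=4$ and from $\|f\|_2\leq\|f\|_1^{1/3}\|f\|_4^{2/3}$.
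\end{proof}

\section{Maximal inequalities under (CC)}

\begin{theorem}\label{thm:CC}
Let $\lambda$ satisfy (CC).
\begin{enumerate}[(a)]
\item The frequency $\lambda$ satisfies Helson's theorem. For every $u>0$, inequality \eqref{eq:max} holds for all $p\in[1,2]$ with a constant $C(u,\lambda)$.
\item If $\lambda$ also satisfies Bohr's theorem, then \eqref{eq:max} holds for all $p\in[1,+\infty]$ with a constant $C(u,\lambda)$.
\end{enumerate}
\end{theorem}

We shall use the Carleson--Hunt inequality. By \cite[Theorem 2.2]{DSHelson}, it holds in $H_p^\lambda(G)$, for every frequency, with the same constant as on the circle. The standard bounds for that constant \cite{Hunt,Arias} give
\begin{equation}\label{eq:CH}
\|S^*f\|_p\leq\frac{Cp^5}{(p-1)^3}\|f\|_p\qquad(1<p<+\infty).
\end{equation}
Any bound which is polynomial in $p$ and $1/(p-1)$ would suffice. The next two lemmas remove the blow-up at the two endpoints.

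\begin{lemma}\label{lem:small}
Let $A\subset\lambda$ be finite, and let $R\geq1$ be such that $\|f\|_2\leq e^R\|f\|_1$ on $\Pol(A)$. Then $\|S^*f\|_p\leq CR^3\|f\|_p$ for all $f\in\Pol(A)$ and $1\leq p\leq2$.
\end{lemma}
\begin{proof}
Let $r=1+1/R$. For $p\geq r$, this is \eqref{eq:CH}. By H\"older's inequality, $\|f\|_r\leq\|f\|_1^{1-\theta}\|f\|_2^\theta$ with $\theta=2(1-1/r)\leq2/R$, so $\|f\|_r\leq e^2\|f\|_1$. For $p<r$ we get $\|S^*f\|_p\leq\|S^*f\|_r\leq CR^3\|f\|_1$.
\end{proof}

\begin{lemma}\label{lem:large}
Let $A\subset\lambda$ be finite with $d=d(A)\geq1$. Let $K\geq1$ be such that $\|S_Nf\|_\infty\leq K\|f\|_\infty$ for all $N$ and all $f\in\Pol(A)$. Then $\|S^*f\|_p\leq C(K+d^{14})\|f\|_p$ for all $f\in\Pol(A)$ and $2\leq p\leq+\infty$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:Lambda}, there is $p_0\leq Cd^7$ such that $\|f\|_p\leq e^p\|f\|_2$ on $\Pol(A)$ for all $p\geq p_0$. For $p\leq p_0$ we use \eqref{eq:CH}, and $p=+\infty$ is the hypothesis. So let $p_0<p<+\infty$ and $\|f\|_2=1$.

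By the Hahn--Banach theorem, $S_N$ acts on $\Pol(A)$ as convolution by a measure of norm at most $K$. Hence $\|S_Nf\|_p\leq K\|f\|_p$. Let $m=\lceil e^{4p}\rceil$ and $N_0=0$. For $1\leq j\leq m$, let $N_j$ be the least $N$ with $\|S_Nf\|_2^2\geq j/m$. For $0\leq j<m$, let $F_j$ be the sum of the terms of $f$ whose index lies strictly between $N_j$ and $N_{j+1}$. Then $\|F_j\|_2\leq m^{-1/2}$ and
$$S^*f\leq\max_j|S_{N_j}f|+\max_jS^*F_j.$$
We bound each maximum by an $\ell_p$-norm and apply \eqref{eq:CH} to the $F_j$. This gives
$$\|S^*f\|_p\leq m^{1/p}\big(K\|f\|_p+Cp^2e^pm^{-1/2}\big)\leq CK\|f\|_p.\qedhere$$
\end{proof}

The passage from polynomials to series is standard.

\begin{lemma}\label{lem:series}
Let $I\subset[1,+\infty]$. Assume that for each $\delta>0$ there is $C_\delta$ such that
$$\|S^*f\|_p\leq C_\delta e^{\delta\lambda_N}\|f\|_p$$
for all $N$, all $f\in\Pol(\{\lambda_1,\dots,\lambda_N\})$ and all $p\in I$. Then, for each $u>0$, \eqref{eq:max} holds uniformly in $p\in I$. If $1\in I$, then $\lambda$ satisfies Helson's theorem.
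\end{lemma}
\begin{proof}
Let $f\in H_p^\lambda(G)$ and, for $j\in\NN$, let $M_j=\max_{\lambda_N<j}|S_Nf|$, an empty maximum being $0$. Convolution by a de la Vall\'ee Poussin kernel produces a polynomial of norm at most $3\|f\|_p$, with spectrum in $\lambda\cap[0,2j]$, which has the same coefficients as $f$ on $[0,j]$. Hence $\|M_j\|_p\leq3C_\delta e^{2\delta j}\|f\|_p$.

By Abel summation, for $\sigma\geq u$, any sum of consecutive terms $\hat f(h_{\lambda_n})e^{-\sigma\lambda_n}h_{\lambda_n}$ with $j-1\leq\lambda_n<j$ has modulus at most $2e^{-u(j-1)}M_j$. Taking $\delta=u/4$, we see that $\sum_je^{-u(j-1)}M_j$ has $L_p$-norm at most $C(u,\lambda)\|f\|_p$. This gives \eqref{eq:max}. The last series is finite almost everywhere, which gives convergence by the Cauchy criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CC}]
Let $N\geq2$, $A=\{\lambda_1,\dots,\lambda_N\}$ and $d=d(A)$. By Theorem \ref{thm:Lambda} and Lemma \ref{lem:small}, $\|S^*f\|_p\leq Cd^{18}\|f\|_p$ on $\Pol(A)$ for $1\leq p\leq2$. In view of (CC), Lemma \ref{lem:series} gives (a). Under Bohr's theorem, \eqref{eq:bohr} allows us to take $K=C_\delta e^{\delta\lambda_N}$ in Lemma \ref{lem:large}, and (b) follows in the same way.
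\end{proof}

\begin{remark}
It is not enough to assume the bound in (CC) for a single $\delta>0$. Let $m_j=\lceil\exp(e^{\delta j})\rceil$, and let $\lambda$ consist of the points $j+k/(4m_j)$, $j\geq1$, $0\leq k\leq2m_j$. Then $d(\{\lambda_1,\dots,\lambda_N\})=O(e^{\delta\lambda_N})$. The $j$-th block carries a shifted Fej\'er kernel of norm $1$, one half of which has $L_1$-norm at least $c\log m_j\geq ce^{\delta j}$. By Abel summation, \eqref{eq:max} fails for $p=1$ and $u<\delta$.
\end{remark}

\section{Consequences of Bohr's theorem}

\subsection{Gap conditions}
We can now state and prove our main result.

\begin{theorem}\label{thm:main}
For a frequency $\lambda$, the following are equivalent.
\begin{enumerate}[(i)]
\item Every frequency equivalent to $\lambda$ satisfies Bohr's theorem.
\item Every frequency $\mu$ equivalent to $\lambda$ satisfies Helson's theorem and, for each $u>0$, satisfies \eqref{eq:max} for all $p\in[1,+\infty]$ with a constant $C(u,\mu)$.
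\end{enumerate}
Moreover, these conditions imply (CC).
\end{theorem}

By a \emph{cube of dimension $n$} we mean a set $\{x+\sum_{k\leq n}\veps_kg_k:\ \veps\in\{0,1\}^n\}$ with $0<g_{k+1}\leq g_k/2$. Its points are in the lexicographic order of $\veps$. We first straighten deep Cantor sets into cubes.

\begin{lemma}\label{lem:straight}
If $\lambda$ fails (CC), there are $\delta>0$ and a frequency $\mu$ equivalent to $\lambda$ such that, for infinitely many $N$, the set $\{\mu_1,\dots,\mu_N\}$ contains a cube of dimension at least $e^{\delta\mu_N}$.
\end{lemma}
\begin{proof}
There is $\delta>0$ such that $d(\{\lambda_1,\dots,\lambda_N\})\geq e^{2\delta\lambda_N}$ for infinitely many $N$. For a large such $N$, apply Lemma \ref{lem:extract} with $L=2$ and $\eta=\lambda_N^{-2}$, and keep the first half of the resulting set. We obtain an $\eta$-precise Cantor set $(x_\veps)$ in $\{\lambda_1,\dots,\lambda_N\}$, of depth $n\geq e^{\delta(\lambda_N+1)}$, whose convex hull $I_N$ has length at most $2/\lambda_N$.

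Let $\veps(k)$ be the word made of $k$ ones followed by $n-k$ zeros, and put
$$g_k=x_{\veps(k)}-x_{\veps(k-1)}\in[\ell_k,(1+\eta)\ell_k],\qquad y_\veps=x_{\veps(0)}+\sum_k\veps_kg_k.$$
The $y_\veps$ form a cube with convex hull $I_N$. If $(\veps,\veps')$ splits at $k$, then $x_{\veps'}-x_\veps$ and $y_{\veps'}-y_\veps$ both equal $(1+O(\eta))\ell_k$. So the piecewise affine map which sends each $x_\veps$ to $y_\veps$ is an increasing bijection of $I_N$, with slopes $1+O(\lambda_N^{-2})$.

The intervals $I_N$ have lengths tending to $0$ and contain more and more terms of $\lambda$. They therefore go to infinity, and along a subsequence they are disjoint. Glue the corresponding maps with the identity to form an increasing bijection $\Phi$ of $[0,+\infty)$. The frequency $\mu_j=\Phi(\lambda_j)$ has the required properties.
\end{proof}

Fournier and Pigno \cite{FP} showed that a set of uniform convergence cannot contain parallelepipeds of arbitrarily large dimension. For our cubes we need a polynomial form of this fact.

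\begin{lemma}\label{lem:cube}
If $A\subset\lambda$ is a cube of dimension $n$, there are $f\in\Pol(A)$ and $N$, with $\lambda_N\in A$, such that $\|f\|_\infty\leq\sqrt n$ and $\|S_Nf\|_\infty\geq(n-1)/4$.
\end{lemma}
\begin{proof}
Let $z_k=h_{g_k}$ and $t=(0,1,0,1,\dots)\in\{0,1\}^n$. Define $N$ by $\lambda_N=x+\sum_kt_kg_k$, and set
$$f=h_x\sum_{k=1}^n\Big(\prod_{j<k}z_j^{t_j}\Big)\,\frac{1-z_k}2\,\prod_{j>k}\frac{1+z_j}2.$$
Since $|1-z_k|^2+|1+z_k|^2=4$, the squared moduli of the $n$ summands have sum at most $1$. Hence $\|f\|_\infty\leq\sqrt n$.

Now evaluate $S_Nf$ at the unit of $G$, and consider the $k$-th summand for $k<n$. If $t_k=0$, then $t_{k+1}=1$, so $S_N$ keeps none of its negative coefficients and at least half of the positive ones. If $t_k=1$, then $t_{k+1}=0$, so $S_N$ keeps all of its positive coefficients and at most half of the negative ones. In both cases this summand contributes at least $1/4$. The last summand contributes $0$ or $1/2$.
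\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\lambda$ fails (CC), and let $\mu$ and $\delta$ be given by Lemma \ref{lem:straight}. By Lemma \ref{lem:cube}, for infinitely many $N$, some partial sum operator of index at most $N$ has norm at least $ce^{\delta\mu_N/2}$ on $H_\infty^\mu$. Thus $\mu$ fails \eqref{eq:bohr}. This shows that (i) implies (CC).

Condition (i) is shared by all the frequencies equivalent to $\lambda$. If it holds, each of them therefore satisfies both (CC) and Bohr's theorem, and Theorem \ref{thm:CC} gives (ii). Conversely, the case $p=+\infty$ of (ii) is (i).
\end{proof}

Unlike (NC), condition (i) does not restrict the growth of the frequency.

\begin{example}
For any sequence $(N_j)$ of positive integers, the frequency $\{j+4^{-k}:\ j\geq1,\ 1\leq k\leq N_j\}$ satisfies (i).
\end{example}
\begin{proof}
Let $\mu$ be an equivalent frequency. For large $j$, the distances from the first point of the $j$-th block of $\mu$ to the other points form a lacunary sequence of ratio at least $3$. So the blocks have bounded Sidon constants. They can be isolated by modulated de la Vall\'ee Poussin kernels of bounded norm. Hence the moduli of the coefficients of $f\in H^\mu_\infty$ have sum at most $C(\mu)\|f\|_\infty$ over each block, which implies \eqref{eq:bohr}.
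\end{proof}

\subsection{Semigroups}
We finish with a result which needs no perturbation. The set $\lambda+\lambda=\{\lambda_m+\lambda_n\}$, arranged in increasing order, is again a frequency.

\begin{theorem}\label{thm:semigroup}
If $\lambda+\lambda$ satisfies Bohr's theorem, then $\lambda$ satisfies Helson's theorem, and \eqref{eq:max} holds uniformly in $p\in[1,2]$. In particular, these conclusions hold if $\lambda$ is closed under addition and satisfies Bohr's theorem.
\end{theorem}
\begin{proof}
Let $A=\{\lambda_1,\dots,\lambda_N\}$. Choose $a\in A+A$ for which the set $\{\xi_1<\dots<\xi_r\}=A\cap(a-A)$ is as large as possible. We test the partial sums on the Hilbert matrix, as in \cite{KP}. The polynomial
$$F=\sum_{i\neq j}\frac{h_{\xi_i}h_{a-\xi_j}}{j-i}$$
has spectrum in $\lambda+\lambda$, and $\|F\|_\infty\leq\pi r$ by Hilbert's inequality. Its terms of frequency less than $a$ are those with $i<j$. At the unit of $G$, they add up to $\sum_{k<r}(r-k)/k\geq r(\log r-1)$. So \eqref{eq:bohr} for $\lambda+\lambda$ gives $\log r\leq C_\delta e^{2\delta\lambda_N}$ for each $\delta>0$.

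By Rudin's argument \cite{Rudin}, the Cauchy--Schwarz inequality applied to each coefficient of $f^2$ gives $\|f\|_4^4\leq r\|f\|_2^4$ on $\Pol(A)$. Hence $\|f\|_2\leq\sqrt r\,\|f\|_1$, and Lemmas \ref{lem:small} and \ref{lem:series} apply. The last assertion holds because \eqref{eq:bohr} passes to subsequences.
\end{proof}

By Theorems \ref{thm:CC} and \ref{thm:semigroup}, a frequency satisfying Bohr's theorem but not Helson's theorem would have to fail (CC), and its sumset would have to fail Bohr's theorem. We do not know whether such a frequency exists. By Lemmas \ref{lem:small} and \ref{lem:series}, a positive answer to the following question would rule it out.

\begin{question}\label{q:final}
Let $A$ be a finite set such that $\|S_Nf\|_\infty\leq K\|f\|_\infty$ for all $N$ and all $f\in\Pol(A)$. Is it true that $\|f\|_2\leq\exp(CK^C)\|f\|_1$ on $\Pol(A)$, with an absolute constant $C$?
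\end{question}

\end{document}
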